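\documentclass[a4paper,oneside,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\id{{\rm id}}
\def\toto{\rightrightarrows}
\def\R{{\mathbb R}}
\def\u{\underline}

\begin{document}

\title{\bf A short proof of the Morita invariance\\ of VB-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of del Hoyo and Ortiz that base-change along a Morita map is an equivalence between derived categories of VB-groupoids. To descend a VB-groupoid, we pull it back to a trivial unit bundle, where a descent datum can be written down in one formula. The proof uses only partitions of unity and the finite covering dimension of manifolds.
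\end{abstract}

\tableofcontents

\section{Introduction}

A Lie groupoid presents a differentiable stack, and a construction on Lie groupoids makes sense for stacks when it is invariant under Morita maps. Representations pass this test, but they are too few to include the tangent bundle. VB-groupoids, which are equivalent to 2-term representations up to homotopy \cite{gm,dho}, do include it. Their Morita invariance is the 2-term case of a question of Arias Abad and Crainic \cite[Ex.~3.18]{ac}. It is the main theorem of del Hoyo and Ortiz \cite[Thm~6.7]{dho}: the derived category $VB[\u G]$ depends only on the stack presented by $\u G$.

The argument in \cite{dho} rests on a good deal of theory. It needs a fiberwise criterion for VB-Morita maps, the fact that such maps are equivalences, a stable isomorphism theorem, and a description of cleavages by means of the arrow groupoid. It then treats categorical equivalences separately, reduces to good open covers, and modifies a cleavage three times, to make it invertible, symmetric and finally flat.

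\medskip

Here we prove the same statement, {\bf Theorem \ref{thm:main}}, with none of these tools. The difficulty is to descend a VB-groupoid $V\toto F$ along a surjective submersion $N\to M$. We do not try to flatten a cleavage. Instead, we choose finitely many local sections of $N\to M$ and add up the corresponding local models of $F$, getting a trivial bundle over $M$. Each summand carries an obvious flat transport along the fibers of $N\to M$, and the weighted sum of these transports is still flat, because the summands do not interact. Pulling $V$ back to the new unit bundle gives an equivalent VB-groupoid, which descends as an ordinary vector bundle does.

Section 2 contains the definitions and three elementary lemmas, and section 3 contains the proof. In the closing remarks we explain why averaging a cleavage, as in the last step of the arXiv version of \cite{dho}, is not enough, and we extend the theorem to non-Hausdorff groupoids.

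\medskip

Several ideas come from earlier work. The division into three steps, the averaging that proves fullness, and the descent criterion of Lemma \ref{lemma:descent} are adapted from \cite[\S 6.3]{dho}. Step 1 uses the standard factorization of a groupoid map (cf.\ \cite{dhf}). Pullbacks as in Lemma \ref{lemma:units} appear in \cite[\S 4]{bclx}. The closest precedent for Step 3 is Wei's descent theorem for twisted complexes on a finite good cover of a space \cite[\S 3.2]{w}, which refines a result of \cite[Exp.~II]{sga}. Our formulas \eqref{eq:fk} are a groupoid version of the first stage of Wei's construction, which then proceeds by induction through mapping cones. What we add is that a single pullback finishes the job, for an arbitrary Lie groupoid, and brings the groupoid structure along with it.

The Morita invariance of cohomology with coefficients in any representation up to homotopy is proved in \cite{dhos}, where the invariance of the derived category beyond two terms is listed as an open question. We do not address that question. A work entitled \emph{Representations up to homotopy and perfect complexes over differentiable stacks}, cited in \cite{kt}, may bear on it; we have not been able to consult that work.

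\section{Preliminaries on VB-groupoids}

We fix the definitions, which are those of \cite{dho}, and prove the lemmas that we need. Manifolds are Hausdorff and second countable, and vector bundles have constant finite rank. Remarks \ref{rmk:rank} and \ref{rmk:hausdorff} discuss these conventions.

\subsection{Basic concepts}

Let $\u G=(G\toto M)$ be a Lie groupoid, with source $s$, target $t$ and units $1_x$. Arrows compose from right to left. A {\bf VB-groupoid} over $\u G$ is a Lie groupoid $\u\Gamma=(\Gamma\toto E)$ in which $\Gamma\to G$ and $E\to M$ are vector bundles, and whose structure maps are vector bundle maps covering those of $\u G$. An arrow of $\u\Gamma$ is {\bf vertical} if it lies over a unit. Linearity of the composition means that
\begin{equation}\label{eq:linear}
\Big(\sum_i c_iw_i\Big)\Big(\sum_i c_iv_i\Big)=\sum_i c_i\,w_iv_i \qquad (c_i\in\R)
\end{equation}
whenever the $v_i$ lie in one fiber, the $w_i$ lie in one fiber, and each pair $(w_i,v_i)$ is composable.

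A vector bundle map covering a surjective submersion is itself a surjective submersion if and only if it is fiberwise onto. Hence every arrow of $\u G$ lifts to $\u\Gamma$ with prescribed source, and also with prescribed target. We will also use that a fiberwise onto map of vector bundles over a manifold has a subbundle as kernel and admits a linear section.

A {\bf VB-map} $\Phi:\u\Gamma\to\u\Gamma'$ over $\u G$ is a Lie groupoid map that is fiberwise linear and covers the identity. An {\bf isomorphism} $\alpha:\Phi\cong\Psi$ is a vector bundle map $\alpha:E\to\Gamma'|_M$ over $\id_M$, with $\alpha(e):\Phi(e)\to\Psi(e)$, such that $\Psi(v)\alpha(e)=\alpha(e')\Phi(v)$ for every $v:e\to e'$. The {\bf derived category} $VB[\u G]$ consists of the VB-groupoids over $\u G$ and the isomorphism classes of VB-maps. A VB-map is an {\bf equivalence} if it is invertible in $VB[\u G]$.

Let $\phi:\u H\to\u G$ be a Lie groupoid map, where $\u H=(H\toto N)$. Pulling back bundles, VB-maps and isomorphisms gives the {\bf base-change} functor $\phi^*:VB[\u G]\to VB[\u H]$, and there are canonical isomorphisms $(\phi\psi)^*\cong\psi^*\phi^*$. The map $\phi$ is {\bf Morita} if
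\begin{itemize}
\item[(FF)] $(t,\phi,s)$ identifies $H$ with the fiber product of manifolds $N\times_MG\times_MN$, and
\item[(ES)] the map $\{(g,a)\in G\times N: s(g)=\phi(a)\}\to M$, $(g,a)\mapsto t(g)$, is a surjective submersion.
\end{itemize}

A surjective submersion $p:N\to M$ defines the {\bf pullback groupoid} $p^!\u G$ over $N$. Its arrows from $a$ to $b$ are the triples $(b,g,a)$ with $g:p(a)\to p(b)$. The projection $\phi:p^!\u G\to\u G$ is a surjective submersion on objects and on arrows. Maps isomorphic to such a projection are the {\bf Morita fibrations}. For them, $\phi^*\u\Gamma$ has as objects the pairs $(a,e)$ with $e\in E_{p(a)}$, and as arrows the triples $(b,v,a):(a,e)\to(b,e')$ with $v:e\to e'$ in $\u\Gamma$.

Our only external input is a classical fact of dimension theory \cite[Thm~1]{o}: \emph{every open cover of an $m$-dimensional manifold is refined by an open cover that is the union of $m+1$ families, each consisting of pairwise disjoint sets.}

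\begin{lemma}\label{lemma:cover}
Let $p:N\to M$ be a surjective submersion, $m=\dim M$, and $F\to N$ a vector bundle. There is an open cover $U_0,\dots,U_m$ of $M$, with sections $\sigma_i:U_i\to N$ of $p$, such that each $\sigma_i^*F$ is trivial.
\end{lemma}

\begin{proof}
The open sets admitting a section $\sigma$ with $\sigma^*F$ trivial cover $M$, and this property passes to open subsets and to disjoint unions. Refine this cover as above, and let $U_i$ be the union of the $i$-th family.
\end{proof}

\subsection{Changing the unit bundle}

The next lemma is the linear version of the fact that a fully faithful and essentially surjective functor is an equivalence.

\begin{lemma}\label{lemma:units}
Let $\u V=(V\toto F)$ be a VB-groupoid over $\u H=(H\toto N)$, and let $f:D\to F$ be a map of vector bundles over $N$. Suppose that every $u\in F$ is joined to the image of $f$ by a vertical arrow. Then
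$$f^!V=\{(d',v,d)\in t^*D\oplus V\oplus s^*D\ :\ v:f(d)\to f(d')\},$$
with the composition $(d'',w,d')(d',v,d)=(d'',wv,d)$, is a VB-groupoid $f^!\u V$ over $\u H$ with unit bundle $D$. The projection $\Pi:f^!\u V\to\u V$ is an equivalence.
\end{lemma}

\begin{proof}
The set $f^!V$ is the kernel of the following map of vector bundles over $H$:
$$\delta:t^*D\oplus V\oplus s^*D\to t^*F\oplus s^*F,\qquad
\delta(d',v,d)=\big(t(v)-f(d'),\ s(v)-f(d)\big).$$
Given $h:a\to b$ and $u\in F_a$, lift $h$ with source $u$ and compose with a vertical arrow, to get an arrow $v:u\to f(d')$ over $h$. Then $\delta(d',v,0)=(0,u)$. Doing the same for $h^{-1}$ and inverting, we see that the image of $\delta$ also contains every $(u',0)$. So $\delta$ is onto and $f^!V$ is a vector bundle. Taking $u=f(d)$ shows that its source map is fiberwise onto. The structure maps are smooth and linear, hence $f^!\u V$ is a VB-groupoid.

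The pairs $(d,w)\in D\oplus V|_N$ with $s(w)=f(d)$ form a vector bundle over $N$, and by hypothesis $(d,w)\mapsto t(w)$ maps it onto $F$. A linear section $u\mapsto(\rho(u),\alpha(u))$ provides vertical arrows $\alpha(u):f\rho(u)\to u$. Define a VB-map $R:\u V\to f^!\u V$ by
$$R(v)=\big(\rho(u'),\ \alpha(u')^{-1}v\,\alpha(u),\ \rho(u)\big)\qquad\text{for } v:u\to u'.$$
Then $\alpha$ is an isomorphism $\Pi R\cong\id$, and $d\mapsto\big(d,\alpha(f(d)),\rho f(d)\big)$ is an isomorphism $R\Pi\cong\id$.
\end{proof}

\subsection{Strict descent}

Let $\phi:\u H=p^!\u G\to\u G$ be a Morita fibration, and let $\u V$ be a VB-groupoid over $\u H$ whose unit bundle is $p^*E$, for some vector bundle $E\to M$. A {\bf descent datum} on $\u V$ is a family of arrows
$$\kappa_{ba}(e):(a,e)\to(b,e)\quad\text{over }(b,1_x,a),\qquad e\in E_x,\quad a,b\in p^{-1}(x),$$
smooth in $(b,a,e)$, linear in $e$, and satisfying $\kappa_{cb}(e)\kappa_{ba}(e)=\kappa_{ca}(e)$. In particular $\kappa_{aa}(e)$ is a unit.

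\begin{lemma}\label{lemma:descent}
If $\u V$ admits a descent datum, then it is isomorphic to $\phi^*\u\Gamma$ for some VB-groupoid $\u\Gamma=(\Gamma\toto E)$ over $\u G$.
\end{lemma}

\begin{proof}
Given two lifts $h=(b,g,a)$ and $h'=(b',g,a')$ of the same arrow $g$, define
$$T_{h'h}:V_h\to V_{h'},\qquad T_{h'h}(v)=\kappa_{b'b}(e')\,v\,\kappa_{aa'}(e)\qquad\text{for } v:(a,e)\to(b,e').$$
These maps are linear and smooth, and they satisfy $T_{hh}=\id$ and $T_{h''h'}T_{h'h}=T_{h''h}$. Identifying the fibers along them gives a vector bundle $\Gamma\to G$ with $V\cong\phi^*\Gamma$. Indeed, over the domain of a local section of $\phi:H\to G$ the bundle $\Gamma$ is the pullback of $V$, and $T$ supplies the transition maps.

Since $T$ preserves $e$ and $e'$, we can declare them to be the source and target of the class of $v$. The source map is fiberwise onto, as it is in $\u V$. To compose two classes, compose representatives lying over $(c,g',b)$ and $(b,g,a)$. Changing $b$ inserts the unit $\kappa_{bb'}\kappa_{b'b}$, and changing $a$ or $c$ modifies the product by $T$, so the composition is well defined. Units and inverses are also preserved by $T$. Choosing $a,b,c$ by local sections of $p$ shows that the structure maps are smooth and linear. The groupoid axioms are inherited from $\u V$, and $V\cong\phi^*\Gamma$ respects the structure maps by construction.
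\end{proof}

\section{Morita invariance}

We now state and prove the theorem of del Hoyo and Ortiz, and then comment on the argument and on its hypotheses.

\begin{theorem}[{\cite[Thm~6.7]{dho}}]\label{thm:main}
For every Morita map $\phi:\u H\to\u G$, the functor $\phi^*:VB[\u G]\to VB[\u H]$ is an equivalence of categories.
\end{theorem}

\subsection{Proof of the main theorem}

\noindent{\bf Step 1: Reduction to Morita fibrations}

\smallskip

Let $P=\{(g,a)\in G\times N:s(g)=\phi(a)\}$. The maps $P\to N$, $(g,a)\mapsto a$, and $P\to M$, $(g,a)\mapsto t(g)$, are surjective submersions, the second one by (ES). Let $\pi:\u Z\to\u H$ be the pullback of $\u H$ to $P$, and define
$$\psi:\u Z\to\u G,\qquad \psi\big((g',b),h,(g,a)\big)=g'\phi(h)g^{-1}.$$
By (FF), the arrow $h$ is recovered uniquely and smoothly from $(g',b)$, $(g,a)$ and an arbitrary value $t(g)\to t(g')$ of $\psi$. So $\psi$ identifies $\u Z$ with the pullback of $\u G$ to $P$, and both $\pi$ and $\psi$ are Morita fibrations.

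The map $j:\u H\to\u Z$ given by $j(a)=(1_{\phi(a)},a)$ and $j(h)=(j(t(h)),h,j(s(h)))$ satisfies $\pi j=\id$ and $\psi j=\phi$. If $\pi^*$ and $\psi^*$ are equivalences, then so is $j^*$, and so is $\phi^*\cong j^*\psi^*$.

We may therefore assume that $\u H=p^!\u G$ and that $\phi$ is the projection. In the next two steps, $U_i$ and $\sigma_i$ are as in Lemma \ref{lemma:cover}, and $\lambda_i$ is a partition of unity on $M$ with ${\rm supp}\,\lambda_i\subset U_i$. A term with coefficient $\lambda_i(x)$ is extended smoothly by zero to $x\notin U_i$.

\medskip

\noindent{\bf Step 2: Full faithfulness}

\smallskip

Let $\u\Gamma,\u\Gamma'$ be VB-groupoids over $\u G$. An isomorphism $\phi^*\Psi\cong\phi^*\Psi'$ is a family of vertical arrows $\alpha_a(e):\Psi(e)\to\Psi'(e)$. Naturality with respect to $(b,1_e,a)$ says that $\alpha_b(e)=\alpha_a(e)$. As $p$ is a surjective submersion, $\alpha$ descends to an isomorphism $\Psi\cong\Psi'$. Thus $\phi^*$ is faithful.

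Now let $\Phi:\phi^*\u\Gamma\to\phi^*\u\Gamma'$ be a VB-map. Write $\Phi(a,e)=(a,\Phi_a(e))$ and $\Phi(b,v,a)=(b,\Phi_{ba}(v),a)$, so that $\Phi_{cb}(w)\Phi_{ba}(v)=\Phi_{ca}(wv)$. Take the $U_i,\sigma_i$ of Lemma \ref{lemma:cover} for $F=0$. For $e\in E_x$ and $a\in p^{-1}(x)$, set
$$\alpha_a(e)=\sum_i\lambda_i(x)\,\Phi_{\sigma_i(x)\,a}(1_e).$$
This is a vertical arrow with source $\Phi_a(e)$, and \eqref{eq:linear} gives
\begin{equation}\label{eq:alpha}
\alpha_a(e)=\alpha_{a'}(e)\,\Phi_{a'a}(1_e)\qquad\text{for all } a,a'\in p^{-1}(x).
\end{equation}
Conjugating $\Phi$ by $\alpha$, we get an isomorphic VB-map
$$\Psi_{ba}(v)=\alpha_b(e')\,\Phi_{ba}(v)\,\alpha_a(e)^{-1}\qquad\text{for } v:e\to e'.$$
By \eqref{eq:alpha},
$$\Psi_{ba}(v)=\alpha_{b'}(e')\,\Phi_{b'b}(1_{e'})\,\Phi_{ba}(v)\,\Phi_{aa'}(1_e)\,\alpha_{a'}(e)^{-1}=\Psi_{b'a'}(v).$$
So $\Psi_{ba}$ does not depend on $a$ and $b$. It descends along the surjective submersion $\phi^*\Gamma\to\Gamma$ to a VB-map $\Psi:\u\Gamma\to\u\Gamma'$ with $\Phi\cong\phi^*\Psi$. Thus $\phi^*$ is full.

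\medskip

\noindent{\bf Step 3: Essential surjectivity}

\smallskip

Let $\u V=(V\toto F)$ be a VB-groupoid over $\u H$, with $F$ of rank $r$. Apply Lemma \ref{lemma:cover} to $F$, and fix trivializations $\varepsilon_i(x):\R^r\to F_{\sigma_i(x)}$. For $a\in p^{-1}(U_i)$, $x=p(a)$ and $\xi\in\R^r$, choose
$$\theta_i(a,\xi)\in V\quad\text{over }(a,1_x,\sigma_i(x)),\quad\text{with source }\varepsilon_i(x)\xi,$$
smoothly in $a$ and linearly in $\xi$. To do so, pull back the surjection $s:V\to s^*F$ along the map $p^{-1}(U_i)\to H$, $a\mapsto(a,1_x,\sigma_i(x))$, and take a linear section.

Let $E=M\times(\R^r)^{m+1}$. For $e=(\xi_0,\dots,\xi_m)\in E_x$ and $a,b\in p^{-1}(x)$, define
\begin{equation}\label{eq:fk}
f(a,e)=\sum_i\lambda_i(x)\,t\big(\theta_i(a,\xi_i)\big),\qquad
k_{ba}(e)=\sum_i\lambda_i(x)\,\theta_i(b,\xi_i)\,\theta_i(a,\xi_i)^{-1}.
\end{equation}
Then $f:p^*E\to F$ is a vector bundle map, and $k_{ba}(e):f(a,e)\to f(b,e)$ is an arrow over $(b,1_x,a)$, smooth in $(b,a,e)$ and linear in $e$. The $i$-th terms of $k_{cb}(e)$ and $k_{ba}(e)$ are composable, so \eqref{eq:linear} applies, the factors $\theta_i(b,\xi_i)$ cancel, and
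\begin{equation}\label{eq:flat}
k_{cb}(e)\,k_{ba}(e)=k_{ca}(e).
\end{equation}

We check that $f$ satisfies the hypothesis of Lemma \ref{lemma:units}. Given $u\in F_a$ and $x=p(a)$, pick $i$ with $\lambda_i(x)\neq0$, and lift $(a,1_x,\sigma_i(x))$ to an arrow $w$ with target $u$. Its source is $\varepsilon_i(x)\xi$ for some $\xi$. Let $e\in E_x$ have $i$-th entry $\xi/\lambda_i(x)$ and all other entries zero. Then $w\,\theta_i(a,\xi)^{-1}$ is a vertical arrow from $f(a,e)$ to $u$.

By Lemma \ref{lemma:units}, $\u V$ is equivalent to $f^!\u V$, whose unit bundle is $p^*E$. By \eqref{eq:flat}, the arrows
$$\kappa_{ba}(e)=\big((b,e),\,k_{ba}(e),\,(a,e)\big)$$
are a descent datum on $f^!\u V$. By Lemma \ref{lemma:descent}, $f^!\u V\cong\phi^*\u\Gamma$ for some $\u\Gamma$ over $\u G$. Thus $\phi^*$ is essentially surjective, and the theorem is proved. \qed

\subsection{Final remarks}

Nothing below is needed for the proof of Theorem \ref{thm:main}.

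\begin{remark}\label{rmk:average}
It matters in \eqref{eq:fk} that each index $i$ has its own variable $\xi_i$. The December 2016 arXiv version of \cite{dho} ends by averaging an invertible symmetric cleavage $\Sigma$ on a fixed unit bundle, setting $\Sigma'_{ji}=\sum_l\lambda_l\Sigma_{jl}\Sigma_{li}$, and checks flatness by multiplying two such sums term by term. Those terms need not be composable, and $\Sigma'$ need not be flat.

For example, cover a point by three copies of itself, with $\lambda_l=1/3$, and let $\u V$ be the pair groupoid of $\{1,2,3\}\times\R$. Let $\Sigma_{ii}$ consist of units, and let $\Sigma_{ji}$ join $(i,u)$ to $(j,-u)$ when $j\neq i$. This cleavage is invertible and symmetric. For $j\neq i$, the average $\Sigma'_{ji}$ joins $(i,u)$ to $(j,-u/3)$. Hence $\Sigma'_{ij}\Sigma'_{ji}$ joins $(i,u)$ to $(i,u/9)$, whereas $\Sigma'_{ii}$ consists of units. Step 3 above replaces this part of the argument. We have not compared it with the journal version.
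\end{remark}

\begin{remark}\label{rmk:rank}
If ranks may vary between components but are bounded, the same proof works, with $r$ an upper bound and the maps $\varepsilon_i(x)$ only required to be onto.

Without a bound the statement is false. Cover $\R$ by the intervals $(n-1,n+1)$, $n\in\mathbb Z$. Over the $n$-th interval take the VB-groupoid with objects $u\in\R^{|n|}$ and arrows $(c,u):u\to u+(x-n)c$, where $c\in\R^{|n|}$. Over the overlaps its fibers are pair groupoids, so we can glue by putting exactly one arrow between any two vectors over the same point of an overlap. The orbit space of the fiber at $x=n$ has dimension $|n|$. These dimensions are invariant under equivalence, and they are bounded for any base-change from $\R\toto\R$.
\end{remark}

\begin{remark}\label{rmk:hausdorff}
The theorem also holds when the manifolds of arrows are not Hausdorff, as happens for monodromy groupoids. Steps 2 and 3 need no change, because partitions of unity and linear sections were only taken over open subsets of the manifolds of objects.

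In Step 1 the manifold $P$ may now be non-Hausdorff. Cover it by countably many charts $O_l$. Let $\u Z'$ be the pullback of $\u Z$ to $\coprod_lO_l$, and let $c:\u H'\to\u H$ be the pullback of $\u H$ to $\coprod_lj^{-1}(O_l)$. Then $j$ lifts to $j':\u H'\to\u Z'$, and the induced Morita fibrations $\pi':\u Z'\to\u H$ and $\psi':\u Z'\to\u G$ satisfy $\pi'j'=c$ and $\psi'j'=\phi c$. Base-change along $c$, $\pi'$ and $\psi'$ is an equivalence by Steps 2 and 3. The same then holds for $j'$, and hence for $\phi$.
\end{remark}

\end{document}
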